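\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\N{\mathbb N}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cL{\mathcal L}\def\fJ{\mathfrak J}

\title{Hypertranscendence and Virasoro conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Virasoro conformal blocks have been known as power series since 1984, but they have been
summed in closed form only for special parameters. We prove that in general they are
hypertranscendental, that is, they satisfy no algebraic differential equation. Write the
central charge as $c=13+6(t+t^{-1})$. When $t$ is irrational and the internal dimension is
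transcendental over $\Q(c)$, we determine all differentially algebraic four-point blocks.
Up to symmetry, they are the degenerate blocks of Belavin, Polyakov and Zamolodchikov and two
families expressed by theta constants. When $t$ is rational, we obtain hypertranscendence
outside an explicit set of external dimensions of codimension two, and we also reach blocks
whose parameters are all rational. The proofs turn the poles of the block into linear relations
between blocks with shifted internal dimension. They also apply to the one-point block on the
torus and to the instanton partition function of pure $SU(2)$ gauge theory.
\end{abstract}
\maketitle

\section{Introduction}

Most special functions of mathematical physics come with a differential equation.
Hypergeometric and Bessel functions are \emph{holonomic}: they satisfy linear differential
equations over $\C(z)$. Theta constants, modular forms and Painlev\'e transcendents are
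\emph{differentially algebraic}: they satisfy an equation $E(z,f,f',\dots,f^{(r)})=0$, where
$E$ is a nonzero complex polynomial. This second class is stable under algebraic operations,
composition, inversion and taking primitives. It therefore contains every function given by a
finite formula in those just listed. A function outside it is called \emph{hypertranscendental},
and to prove hypertranscendence is to rule out all such formulas at once. The model for results
of this kind is H\"older's theorem on the gamma function \cite{Ho}.

Conformal blocks were introduced by Belavin, Polyakov and Zamolodchikov \cite{BPZ}. They are the
functions from which correlation functions of two-dimensional conformal field theories are
assembled. They also give instanton partition functions in four dimensions \cite{AGT,AFLT} and
the Fourier coefficients of Painlev\'e tau functions \cite{GIL}. The basic example is the
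four-point block
\[
F=\sum_{N\ge0}F_Nz^N
=1+\frac{(\Delta+\Delta_2-\Delta_1)(\Delta+\Delta_3-\Delta_4)}{2\Delta}\,z+\cdots .
\]
It depends on a central charge $c$, an internal dimension $\Delta$ and four external dimensions
$\Delta_i$. Its coefficients are prescribed by the representation theory of the Virasoro algebra.
Finding a closed form for their sum is a long-standing problem, solved only in a few cases (see
\cite{Pe,Ne}). We study it in the following form.

\medskip
\noindent\emph{Which conformal blocks satisfy a differential equation in $z$, linear or not?}

\subsection{Statement of the main results}

We use the parameters $t\in\C^*$ and $u,u_1,\dots,u_4\in\C$, defined by
\[
c=13+6\left(t+t^{-1}\right),\qquad \Delta=\Delta(u),\qquad \Delta_i=\Delta(u_i),\qquad
\Delta(x)=\frac{(1+t)^2-x^2}{4t}.
\]
In Liouville notation, $t=b^{-2}$. The block is unchanged by $u\mapsto-u$ and by
\begin{equation}\label{eq:dual}
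(t,u,u_i)\longmapsto(1/t,\;u/t,\;u_i/t).
\end{equation}
It is well defined as soon as $u\notin\Z+\Z t$, which holds in all our statements. We set
\[
v_1=u_2+u_1,\quad v_2=u_2-u_1,\quad v_3=u_3+u_4,\quad v_4=u_3-u_4,
\]
and we let $\Lambda$ be the set of numbers $r+st$, where $r$ and $s$ are positive odd integers.

\begin{theo}\label{thm:irr}
Assume that $t\notin\Q$ and that $\Delta$ is transcendental over $\Q(c)$. Let
$\Delta_1,\dots,\Delta_4$ be arbitrary complex numbers. Then $F$ is differentially algebraic if
and only if one of the following conditions holds.
\begin{itemize}
\item[(A)] There are indices $i\ne j$ and signs $\epsilon,\epsilon'$ such that
$u+\epsilon v_i\in\Lambda$ and $-u+\epsilon' v_j\in\Lambda$.
\item[(B)] Up to order and signs, $(v_1,v_2,v_3,v_4)$ is $(0,1,t,1+t)$ or $(0,1,t,1-t)$.
\end{itemize}
Moreover, $F$ is holonomic if and only if \textup{(A)} holds.
\end{theo}

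Up to a symmetry of the block, (A) says that an external field is degenerate and obeys its fusion
rule. So the last assertion is a converse to the theorem of \cite{BPZ} that such blocks are
holonomic. For given $c$, the hypothesis excludes only countably many $\Delta$. For given
$\Delta_i$, condition (A) also holds for only countably many $\Delta$. Hence, when $t\notin\Q$, a
closed form valid for a continuum of internal dimensions exists only in Case (B).

Rational values of $t$ include $c=1$, $c=25$ and the central charges of the minimal models. By
\eqref{eq:dual}, we may then assume that $|t|\le1$.

\begin{theo}\label{thm:rat}
Let $t\in\Q$ with $0<|t|\le1$. Assume that $v_1,\dots,v_4$ do not include both an even integer
and an odd integer. Then $F$ is hypertranscendental in each of the following cases.
\begin{itemize}
\item[(T)] $\Delta$ is transcendental over $\Q(\Delta_1,\dots,\Delta_4)$.
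\item[(R)] The numbers $t,v_1,\dots,v_4$ are rational with common denominator $d$, and $u$ is any
complex number other than a rational number of denominator at most $12d^2$.
\end{itemize}
\end{theo}

For instance, the block with $c=1$, all $\Delta_i=1/4$ and $\Delta=1/676$ is hypertranscendental:
take $t=-1$, $u_i=1$ and $u=1/13$.

\begin{rem}
Some assumption on the $v_i$ is needed in Theorem \ref{thm:rat}, because the block with $c=1$ and
all $\Delta_i=1/16$ is differentially algebraic \cite{Z86}. We do not classify the blocks that
this assumption leaves out. Nor do we treat internal dimensions algebraic over $\Q(c)$ when
$t\notin\Q$.
\end{rem}

Earlier work on the problem is mainly of three kinds.
\begin{itemize}
\item Linear differential equations for blocks with a degenerate field \cite{BPZ}.
\item Closed forms valid for all $\Delta$. Al.~Zamolodchikov found the first ones at $c=1$ and
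$c=25$ \cite{Z86,Z87}. Both families in (B) are identified, for arbitrary $c$, by Nemkov
\cite[\S4.1]{Ne}; see also \cite{FLNO}. Further formulas for rational $t$ are proposed in
\cite{BM,Ne}.
\item Representations by infinite sums or by definite integrals \cite{AFLT,Pe,FLNO}. These do not
imply a differential equation. At $c=1$, a suitable infinite sum of blocks solves Painlev\'e VI
\cite{GIL,ILT}, whereas a single generic block does not \cite{ER}.
\end{itemize}
Thus the solvable cases in Theorem \ref{thm:irr} are known, and what is new is that there are no
others. We are not aware of any earlier proof that a Virasoro block is hypertranscendental.

\subsection{Strategy of proof}

Write $F(u)$ for the block. As a function of $u$, it has a pole at $u=m+nt$ for $m,n\ge1$. This
pole first occurs in the coefficient of $z^{mn}$, and its residue is a multiple of
$z^{mn}F(u-2nt)$. Suppose that $F$ satisfies an algebraic differential equation. We take residues
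in this equation and let $m$ tend to infinity with $n$ fixed. If the residues are not eventually
zero, we find that $z^{nu-n^2t}F(u-2nt)$ solves the linearized equation. This can happen for
finitely many $n$ only. For irrational $t$, almost all residues must therefore vanish, and a
covering argument leads to (A) and (B).

For rational $t$ the poles collide, and we use only those with $n=1$. They produce derivations
that preserve the ideal of differential relations among the series $F(u-2jt)$, $j\ge0$. These
derivations generate an infinite-dimensional Lie algebra, which again gives too many solutions of
the linearized equation. For $c=1,25,-2,28$ the first poles may give a single derivation, and we
compute a second one from poles of higher order. When $u$ is algebraic, reduction modulo large
primes takes the place of specialization of $u$.

Reading hypertranscendence off the denominators of Taylor coefficients is an idea of Hurwitz
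\cite{Hu}. Studying the symmetries of an ideal of relations is the point of view of differential
Galois theory \cite{Ko}. Our derivations behave like \'Ecalle's alien derivations \cite{Ec}, which
also send a solution to solutions of the linearized equation.

\subsection{An application to the torus and to gauge theory}

Two other series have the same polar structure. One is the one-point block $F^{\rm tor}$ on the
torus, with external dimension $\Delta_1=\Delta(u_1)$ and nome $z$. The other is the norm
$F^{\rm irr}$ of the Gaiotto vector \cite{Ga}. Up to normalization, they are the $SU(2)$ instanton
partition functions with adjoint matter and without matter.

\begin{theo}\label{thm:app}
\textup{(a)} For every $c$, the series $F^{\rm irr}$ is hypertranscendental if $\Delta$ is
transcendental over $\Q(c)$.

\textup{(b)} Let $\Delta$ be transcendental over $\Q(c,\Delta_1)$. If $t\notin\Q$, then
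$F^{\rm tor}$ is differentially algebraic if and only if $\Delta_1\in\{0,1\}$. If $t\in\Q$ and
$|t|\le1$, then $F^{\rm tor}$ is hypertranscendental provided that neither $u_1+t$ nor $u_1-t$ is
an odd integer.
\end{theo}

\subsection{Organization of the paper}

Section \ref{sec:blocks} recalls the facts about conformal blocks that we use. Section
\ref{sec:places} explains how we specialize the parameters. Section \ref{sec:aux} contains lemmas
on linearized equations, integer points and derivations. The three theorems are proved in Section
\ref{sec:proofs}.

\section{Conformal blocks and their poles}\label{sec:blocks}

\subsection{Definitions}

The Verma module of central charge $c$ and highest weight $\Delta$ has a basis of vectors
$L_{-\lambda_1}\cdots L_{-\lambda_k}|\Delta\rangle$, indexed by partitions $\lambda$. Let $M_N$ be
the Gram matrix of the Shapovalov form on the vectors with $|\lambda|=N$. Put
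\[
\Gamma_\lambda(x,y)=\prod_{i=1}^k(\Delta+\lambda_ix-y+\lambda_{i+1}+\dots+\lambda_k).
\]
The coefficients of the four-point block are
\[
F_N=\sum_{|\lambda|=|\mu|=N}
\Gamma_\lambda(\Delta_2,\Delta_1)\,(M_N^{-1})_{\lambda\mu}\,\Gamma_\mu(\Delta_3,\Delta_4).
\]
We treat $F$ as a formal series. The usual prefactor $z^{\Delta-\Delta_1-\Delta_2}$ has no effect
on our question. The coefficient $F_N^{\rm irr}$ is the diagonal entry of $M_N^{-1}$ indexed by
$(1,\dots,1)$. The coefficient $F_N^{\rm tor}$ is the trace at level $N$ of the primary field of
dimension $\Delta_1$, normalized by $F_0^{\rm tor}=1$; see \cite[\S2]{HJS}.

\subsection{The residue formula}

We write $F_N(T,U)$ for the rational function obtained by replacing $t,u$ with indeterminates, and
$F_N(u)$ for its value at $(t,u)$. Set
\[
\cP_N=\{(m,n)\in\Z^2:0<mn\le N\},\qquad S_m=\{1-m,3-m,\dots,m-1\}.
\]
By Kac's formula \cite[Lecture 8]{KR}, $\det M_N$ is a product of powers of the linear forms
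$U-m-nT$, with $(m,n)\in\cP_N$, and of a unit of $\Z[1/(2\cdot N!)][T^{\pm1}]$.

\begin{theo}[Residue formula]\label{thm:res}
Regard $T$ and the $u_i$ as indeterminates. The poles of $F_N$ in the variable $U$ are simple. For
$m,n\ge1$ with $mn\le N$,
\begin{equation}\label{eq:res}
\operatorname*{Res}_{U=m+nT}F_N(T,U)=\rho_{m,n}(T)\,F_{N-mn}(T,m-nT),
\end{equation}
where
\[
\rho_{m,n}(T)=-B_{m,n}(T)\prod_{\substack{-m<r\le m,\ -n<s\le n\\(r,s)\ne(0,0)}}\frac1{r+sT},
\qquad
B_{m,n}(T)=\prod_{i=1}^4\ \prod_{\substack{r\in S_m\\ s\in S_n}}\frac{v_i+r+sT}2 .
\]
The same holds for $F^{\rm irr}$ and $F^{\rm tor}$, with $B_{m,n}$ replaced by
\[
B^{\rm irr}_{m,n}=T^{2mn},\qquad
B^{\rm tor}_{m,n}=\prod_{r\in S_{2m},\ s\in S_{2n}}\frac{u_1+r+sT}2 .
\]
\end{theo}

This formula is due to Al.~Zamolodchikov \cite{Z84,Z87}. The numerator comes from the fusion
polynomials of Feigin and Fuchs \cite{FF}. The denominator comes from the norm of a logarithmic
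primary, whose value is proved by Yanagida \cite{Ya}, where $F^{\rm irr}$ is also discussed. For
the torus, and for the sphere in the present normalization, see \cite[\S\S3--4]{HJS}. These
references take residues in $\Delta$. To pass to $U$, use $d\Delta/dU=-U/(2T)$.

The forms $U-m-nT$ are monic in $U$. So Kac's formula and the simplicity of the poles give
\begin{equation}\label{eq:int}
F_N(T,U)\prod_{(m,n)\in\cP_N}(U-m-nT)\in\Z[1/(2\cdot N!)][T^{\pm1},U,u_1,\dots,u_4].
\end{equation}

\subsection{The solvable cases}\label{sec:known}

The next two results serve only to describe $F$ in Cases (A) and (B). None of our
hypertranscendence statements depends on them. In both, $t\notin\Q$.

The first is from \cite{BPZ}. If $u_2=m+nt$ with $m,n\ge1$, and if $u+u_1\in S_m+S_nt$, then $F$
satisfies a linear differential equation of order $mn$ over $\C(z)$.

The second is the elliptic recursion of \cite{Z87}. Let $q=e^{i\pi\tau}$ be defined by
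$z=\vartheta_2(q)^4/\vartheta_3(q)^4$, and put $\delta=(c-1)/24$. Then
\begin{equation}\label{eq:ell}
F=(16q/z)^{\Delta-\delta}\,(1-z)^{\delta-\Delta_2-\Delta_3}\,
\vartheta_3(q)^{12\delta-4\sum_i\Delta_i}\,H(u),
\end{equation}
where the power series $H(u)$ in $q$ is determined by
\[
H(u)=1+\sum_{m,n\ge1}\frac{2(m+nt)\rho_{m,n}(t)}{u^2-(m+nt)^2}\,(16q)^{mn}H(m-nt).
\]

\section{The specialization framework}\label{sec:places}

\subsection{Reduction at a place}

Let $K\subset\C$ be a field containing $t,u$ and the $u_i$, with $u\notin\Z+\Z t$. By a
\emph{place} we mean a discrete valuation ring $\cO$ with fraction field $K$ that contains
$t^{\pm1}$, $u$ and the $u_i$. A bar denotes reduction to the residue field. Put
\[
I_N(u)=\{(m,n)\in\cP_N:\bar u=m+n\bar t\,\}.
\]

\begin{lem}\label{lem:red}
Let $N\ge1$, and assume that the residue characteristic is zero or larger than $2N$.
\begin{itemize}
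\item[(a)] The number $F_N(u)\prod_{I_N(u)}(u-m-nt)$ lies in $\cO$. Its reduction is the value at
$(\bar t,\bar u)$ of the rational function
\[
\overline{F_N}(T,U)\prod_{(m,n)\in I_N(u)}(U-m-nT),
\]
which is regular at that point.
\item[(b)] If $(m,n)\in I_N(u)$ and $m,n\ge1$, this value is also the value at $T=\bar t$ of
\[
\overline{\rho_{m,n}}(T)\,\overline{F_{N-mn}}(T,m-nT)
\prod_{\substack{(m',n')\in I_N(u)\\(m',n')\ne(m,n)}}(n-n')(T-\bar t\,).
\]
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:int}. Now clear denominators in \eqref{eq:res}. This gives a
polynomial identity over $\Z[1/(2\cdot N!)][T^{\pm1}]$. The factors cleared have the form $r+sT$,
with $(r,s)\neq(0,0)$ and $|r|,|s|\le2N$, so they stay nonzero after reduction. Hence
\eqref{eq:res} holds over the residue field. To obtain (b), restrict the function in (a) to the
line $U=m+nT$. On this line, $U-m'-n'T=(n-n')(T-\bar t\,)$.
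\end{proof}

A sequence of places $(\cO_\nu)$ is \emph{moving} if each nonzero element of $K$ is a unit of
$\cO_\nu$ for all large $\nu$. Its \emph{limit field} $\Omega$ is the ultraproduct of the residue
fields along a nonprincipal ultrafilter. Reduction embeds $K$ in $\Omega$, so $\Omega$ has
characteristic zero. Since $u\notin\Z+\Z t$, a moving sequence satisfies
\begin{equation}\label{eq:empty}
I_N(u-2jt)=\emptyset\quad\text{for fixed $N$ and $j$, and all large $\nu$.}
\end{equation}

\subsection{Places for rational $t$}

We work under the hypotheses of Theorem \ref{thm:rat}, with $K=\Q(u,u_1,\dots,u_4)$. In Case (T),
$d$ denotes the denominator of $t$. We call an integer $m$ \emph{live} if no $v_i$ is an integer
congruent to $m-1$ modulo $2$. This depends only on the parity of $m$, and by assumption at least
one parity is live.

\begin{lem}\label{lem:places}
For each integer $a\ge0$, there are a moving sequence of places and live integers
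$m=m_\nu\to\infty$, all of the same parity, with the following properties.
\begin{itemize}
\item[(i)] The number $u-m-(2a+1)t$ lies in the maximal ideal.
\item[(ii)] The residue characteristic is zero or larger than $6dm$.
\item[(iii)] For fixed $h\in\Z$ and large $\nu$, the reduction of $B_{m+h,1}(t)$ is nonzero if
and only if $m+h$ is live.
\end{itemize}
\end{lem}

\begin{proof}
Choose a live $\sigma\in\{0,1\}$, and put $x=u-(2a+1)t$. In Case (T), $K$ is a rational function
field in $u$ over $\Q(u_1,\dots,u_4)$, and we take the places $x=m$ with $m\equiv\sigma\pmod 2$.
This also covers Case (R) when $u$ is transcendental.

Suppose next that we are in Case (R), with $u$ algebraic and irrational. Let $f\in\Z[X]$ be the
minimal polynomial of $(x-\sigma)/2$. It is irreducible of degree at least two. By a theorem of
Nagell \cite{Na}, the greatest prime factor $p$ of $f(1)\cdots f(M)$ satisfies $p/M\to\infty$.
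Choose $k\le M$ with $p\mid f(k)$, and put $m=\sigma+2k$. Then $m\to\infty$ and $p/m\to\infty$.
For large $M$, some prime ideal of $K$ above $p$ divides $x-m$, and we take that place.

Finally, suppose that $u$ is rational, and write $x=A/D$ in lowest terms. Then $D>12d$. The
greatest common divisor $g$ of $2D$ and $D\sigma-A$ is $1$ or $2$. By Dirichlet's theorem, there
are infinitely many $m=\sigma+2k$ for which $p=(Dm-A)/g$ is prime. For large $m$ we have $p>6dm$,
and we take the $p$-adic place.

In all cases the sequence is moving and satisfies (i) and (ii). Up to a power of $2$, the number
$B_{m+h,1}(t)$ is the product of the $v_i+r$ with $r\in S_{m+h}$. For large $m$, one of these
factors is zero exactly when $m+h$ is not live. A nonzero factor is a unit. This is clear in Case
(T). For the places of characteristic $p$, it holds because $d(v_i+r)$ is an integer of absolute
value less than $p$.
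\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{The linearized equation}

Put $\theta=z\,d/dz$. For $E\in K[z][y_0,\dots,y_r]$, we write
$E(f)=E(z,f,\theta f,\dots,\theta^rf)$ and $E_i=\partial E/\partial y_i$.

\begin{lem}\label{lem:lin}
Let $F\in K[[z]]$ be differentially algebraic. Then there is $E\in K[z][y_0,\dots,y_r]$ with
$E(F)=0$ such that the operator
\[
\cL_e=\sum_iE_i(F)\,(\theta+e)^i
\]
annihilates an element of $1+zK[[z]]$ for only finitely many $e\in K$.
\end{lem}

\begin{proof}
Expanding the coefficients of an equation for $F$ in a basis of $\C$ over $K$ gives a nonzero
equation over $K$. Choose one, $E$, of least total degree in the $y_i$. Then the $E_i(F)$ are not
all zero. Let $z^s$ be the lowest power of $z$ occurring in them, and let $\chi_i$ be its
coefficient in $E_i(F)$. If $\cL_e f=0$ with $f(0)=1$, then $\sum_i\chi_ie^i=0$.
\end{proof}

\subsection{Integer points}

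\begin{lem}\label{lem:BP}
Let $K$ be a function field of one variable over an algebraically closed field $k\subset\C$. Let
$\xi,\eta\in K$, with $\xi\notin k$ and $\eta\notin\Q\xi+\Q$. Consider the integers $m\ge1$ for
which there is a point of the curve of $K$ where $\xi$ takes the value $m$ and $\eta$ takes an
integer value in $[-m,m]$. These integers form a set of density zero.
\end{lem}

\begin{proof}
The image of $(\xi,\eta)$ lies on an absolutely irreducible plane curve. If this curve has
infinitely many integer points, it is defined over $\Q$. By assumption, it is then not a line. By
the theorem of Bombieri and Pila \cite{BP}, it has $O(M^{1/2+\varepsilon})$ integer points in
$[-M,M]^2$, for every $\varepsilon>0$.
\end{proof}

\subsection{Symmetries of the ideal of relations}

In this subsection $t$ is rational and $dt\in\Z$. For $i,j\ge0$, we define elements of
$K((z^{1/d}))$ by
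\[
\varphi_j=z^{-j^2t}F(u-2jt),\qquad \varphi_{j,i}=(\theta+ju)^i\varphi_j .
\]
For a field $\Omega\supset K$, let $\fJ_\Omega$ be the ideal of $\Omega[z^{\pm1/d}][y_{j,i}]$
formed by the polynomials that vanish at $y_{j,i}=\varphi_{j,i}$. Expanding in a basis of $\Omega$
over $K$ shows that $\fJ_\Omega$ is spanned by $\fJ_K$.

Given $N\ge1$ and a function $g:\N\to\Omega$, let $D(N,g)$ be the $\Omega[z^{\pm1/d}]$-linear
derivation
\[
y_{j,i}\longmapsto g(j)\,y_{j+N,i}.
\]
We call it a \emph{symmetry} if it preserves $\fJ_\Omega$. Sums and brackets of symmetries preserve
$\fJ_\Omega$, and a symmetry remains one when $\Omega$ is enlarged.

\begin{lem}\label{lem:lie}
Assume that $D(1,r)$ and $D(N,g)$ are symmetries, that $r$ does not vanish, and that
\[
j\longmapsto \frac{g(j)}{r(j)r(j+1)\cdots r(j+N-1)}
\]
is not constant. Then $F$ is hypertranscendental.
\end{lem}

\begin{proof}
Replace the variable $y_{j,i}$ by $r(0)\cdots r(j-1)\,y_{j,i}$. In the new variables, $r=1$ and
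$g$ is not constant. We have
\[
[D(N,g),D(a,1)]=D\bigl(N+a,\ g(\cdot+a)-g\bigr).
\]
So $D(N+k,\nabla^kg)$ is a symmetry for all $k\ge0$, where $\nabla g=g(\cdot+1)-g$.

If $g$ is not a polynomial function, then Newton's formula $g(j)=\sum_k\binom jk\nabla^kg(0)$ shows
that $\nabla^kg(0)\ne0$ for infinitely many $k$. If $g$ is a polynomial function, then some
$\nabla^kg$ has degree one. The bracket of $D(N+k,\nabla^kg)$ with $D(a,1)$ is then a nonzero
multiple of $D(a+N+k,1)$, and we can iterate, starting from $a=1$. In both cases, for infinitely
many $n$, some symmetry sends each $y_{0,i}$ to $c_ny_{n,i}$, with $c_n\ne0$.

Suppose that $F$ is differentially algebraic. View the polynomial $E$ of Lemma \ref{lem:lin} as an
element of $\fJ_K$ in the variables $y_{0,i}$. Applying these symmetries to $E$ gives
$\sum_iE_i(F)\varphi_{n,i}=0$, that is,
\[
\cL_{nu-n^2t}\,F(u-2nt)=0.
\]
Since $t\neq0$, the numbers $nu-n^2t$ take infinitely many values. This contradicts Lemma
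\ref{lem:lin}.
\end{proof}

The next lemma produces symmetries from poles.

\begin{lem}\label{lem:polar}
Let $(\cO_\nu)$ be a moving sequence with limit field $\Omega$. Let $\omega=\omega_\nu\in\frac1d\Z$
tend to $+\infty$, and assume that $\pi=u-\omega$ is a nonzero element of the maximal ideal. Fix
an integer $e\ge1$, an integer $h\in\{1,2\}$ and a real number $\kappa\in(h,h+1)$. Put
$w=z^\omega/\pi^e$. Assume that, for each $j$ and all large $\nu$,
\[
\varphi_j=\sum_{l=0}^hA_{j,l}\,w^l+O(z^{\kappa\omega}),\qquad A_{j,l}\in z^{-(j+l)^2t}\cO_\nu[[z]].
\]
Assume also that there are elements $s_l(j)$ of the residue fields, with $s_0(j)=1$, such that each
given coefficient of $\overline{A_{j,l}}$ is, for large $\nu$, equal to $s_l(j)$ times the reduction
of the same coefficient of $\varphi_{j+l}$. View $s_l(j)$ as an element of $\Omega$.

Then $D_1=D(1,s_1)$ is a symmetry. If $h=2$, so is $D_2=D(2,g)$, where
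$g(j)=s_2(j)-\frac12s_1(j)s_1(j+1)$.
\end{lem}

\begin{proof}
Put $A_{j,l,i}=(\theta+ju+l\omega)^iA_{j,l}$. Then
\[
\varphi_{j,i}=\sum_lA_{j,l,i}\,w^l+O(z^{\kappa\omega}).
\]
Since $\bar\omega=\bar u$, the coefficients of $\overline{A_{j,l,i}}$ agree in the same sense with
those of $s_l(j)\varphi_{j+l,i}$.

Let $E\in\fJ_K$. For an indeterminate $W$, expand
\[
E\Bigl(\sum_lA_{j,l,i}W^l\Bigr)=\sum_{l\ge0}E^{(l)}W^l .
\]
Below, $C$ denotes constants independent of $\nu$. For large $\nu$, each $E^{(l)}$ lies in
$z^{-C}\cO_\nu[[z^{1/d}]]$. Substitute $W=w$. Since $E$ vanishes at the $\varphi_{j,i}$, the result
is $O(z^{\kappa\omega-C})$. Fix $l$ with $1\le l\le h$. The terms of index larger than $l$ are
$O(z^{(l+1)\omega-C})$, and $0<\kappa-h<1$. Hence
\[
E^{(0)}+E^{(1)}w+\dots+E^{(l)}w^l=O\bigl(z^{(l+\kappa-h)\omega-C}\bigr).
\]
Multiply by $w^{-l}=\pi^{el}z^{-l\omega}$ and reduce. Only the last term on the left survives, so
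$\overline{E^{(l)}}=O(z^{(\kappa-h)\omega-C})$. Thus each given coefficient of
$\overline{E^{(l)}}$ vanishes for large $\nu$.

Such a coefficient involves a finite set of coefficients of the $A_{j,l',i}$, independent of $\nu$.
Passing to $\Omega$, we find that the coefficient of $W^l$ in
\[
E\Bigl(\sum_{l'=0}^hs_{l'}(j)\,y_{j+l',i}W^{l'}\Bigr)
\]
belongs to $\fJ_\Omega$. For $l=1$ this coefficient is $D_1E$, so $D_1$ is a symmetry. For $l=2$ it
is $D_2E+\frac12D_1^2E$, so $D_2$ is one too.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Irrational $t$}

We work under the hypotheses of Theorem \ref{thm:irr}. Complete $u$ to a transcendence basis of
$\Q(t,u,u_1,\dots,u_4)$ over $\Q(t)$. Let $k\subset\C$ be the algebraic closure of the field
generated by $t$ and the other members of this basis. Then $K=k(u,u_1,\dots,u_4)$ is the function
field of a curve over $k$, and $u\notin k$. All but finitely many points of this curve define places,
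with residue field $k$. We use only these places.

We call an integer $n\ge1$ \emph{active} if, for infinitely many $m\ge1$, there is a place at which
$\bar u=m+nt$ and $B_{m,n}(t)$ is a unit.

\begin{propo}\label{prop:active}
Assume that $F$ is differentially algebraic. Then only finitely many integers are active. If all the
$u_i$ belong to $k$, no integer is active.
\end{propo}

\begin{proof}
Let $E$ be given by Lemma \ref{lem:lin}, and let $n$ be active. Put
\[
f_j=F(u-2jnt),\qquad e_j=jnu-j^2n^2t .
\]
Take a place $\cO$ as in the definition, with $m$ so large that $\cO$ contains the coefficients of
$E$. Put $\pi=u-m-nt$. Since $t$ is irrational, $I_N(u)$ is empty for $N<mn$ and equals $\{(m,n)\}$
for $N\ge mn$. For the same reason, $I_N(u-2nt)$ is always empty and $\rho_{m,n}(t)$ is a unit.
Lemma \ref{lem:red} gives
\begin{equation}\label{eq:split}
f_0=P+\pi^{-1}z^{mn}R,\qquad P\in\cO[z],\quad R\in\cO[[z]],\quad
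\bar R=\overline{\rho_{m,n}(t)}\,\bar f_1 .
\end{equation}
By Taylor's formula,
\[
0=E(F)\equiv E(P)+\pi^{-1}z^{mn}\sum_iE_i(P)(\theta+mn)^iR\pmod{z^{2mn}}.
\]
Multiply by $\pi$ and reduce. We have $\bar e_1=mn$ and $E_i(P)\equiv E_i(F)\pmod{z^{mn}}$. So the
first $mn$ coefficients of $\cL_{e_1}f_1$ vanish at our place. Letting $m$ grow, we see that every
coefficient of $\cL_{e_1}f_1$ has infinitely many zeros. Hence $\cL_{e_1}f_1=0$. The numbers
$e_1=nu-n^2t$ are distinct for distinct $n$, so Lemma \ref{lem:lin} gives the first assertion.

Now assume that the $u_i$ belong to $k$. Then $B_{m,n}(t)$ is a constant, and it is nonzero for
infinitely many $m$. We show by induction that $\cL_{e_j}f_j=0$ for all $j\ge1$. Suppose that this
holds for $j$. For a large $m$ with $B_{m,n}(t)\ne0$, choose a place where $\bar u=m+(2j+1)nt$. The
coefficients of $F$ of index less than $3mn$ lie in $\cO$, hence so do those of the $E_i(F)$. At
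this place, \eqref{eq:split} holds for $f_j,f_{j+1}$ instead of $f_0,f_1$, with
$\pi=u-m-(2j+1)nt$. Moreover, $\bar e_j+mn=\bar e_{j+1}$. Truncate the relation
$\pi\cL_{e_j}f_j=0$ modulo $z^{3mn}$ and reduce it. We find that the first $2mn$ coefficients of
$\cL_{e_{j+1}}f_{j+1}$ vanish at this place. As before, $\cL_{e_{j+1}}f_{j+1}=0$.

The $e_j$ are distinct, so this contradicts Lemma \ref{lem:lin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Assume first that $F$ is differentially algebraic.

\medskip
\noindent\textbf{Claim.} If none of the numbers $u\pm v_i$ belongs to $\Lambda$, then (B) holds.
\medskip

The numbers $1,t,u$ are linearly independent over $\Q$. Let $J$ be the set of indices $i$ such that
$v_i$ lies in their span. For $i\in J$, write
\[
v_i=-\lambda_iu-\alpha_i-\beta_it,\qquad \lambda_i,\alpha_i,\beta_i\in\Q .
\]
Let $n$ be large, so that it is not active. For every large $m$ there is a place with
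$\bar u=m+nt$, and there $\bar v_i+r+st=0$ for some $i$ and some $(r,s)\in S_m\times S_n$. Apply
Lemma \ref{lem:BP} to $\xi=u-nt$ and to each of the finitely many functions $\eta=-v_i-st$. For $m$
outside a set of density zero, the function $\eta$ involved lies in $\Q\xi+\Q$. This means that
$i\in J$, $s=\lambda_in+\beta_i$ and $\eta=\lambda_i\xi+\alpha_i$. So, for a set of $m$ of density
one, there is $i\in J$ with
\begin{equation}\label{eq:cover}
\lambda_im+\alpha_i\in S_m\quad\text{and}\quad\lambda_in+\beta_i\in S_n .
\end{equation}

If $|\lambda_i|>1$, then \eqref{eq:cover} holds for finitely many $m$ only. If $\lambda_i=\pm1$,
then \eqref{eq:cover} forces $-\lambda_i\alpha_i$ and $-\lambda_i\beta_i$ to be positive odd
integers. This gives $u+\lambda_iv_i\in\Lambda$, which is excluded. So only the indices with
$|\lambda_i|<1$ contribute.

For such an index, let $d_i\ge2$ be the denominator of $(1-\lambda_i)/2$. Let $Z_i$ be the set of
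$(m,n)\in\Z^2$ such that
\[
\lambda_im+\alpha_i\in m-1+2\Z\quad\text{and}\quad\lambda_in+\beta_i\in n-1+2\Z .
\]
It is empty or a coset of $(d_i\Z)^2$, so it has density at most $1/4$. The union of the $Z_i$ is
periodic and has density one in every sufficiently high row. It is therefore all of $\Z^2$. As there
are at most four sets $Z_i$, there are exactly four, and they are the four cosets of $(2\Z)^2$. Thus
all the $\lambda_i$ are zero, and the pairs $(\alpha_i,\beta_i)$ are integral and represent the four
classes modulo $2$.

In particular, the $u_i$ lie in $k$, so no integer is active. Suppose that $|\beta_i|\ge2$ for some
$i$. Take $n=|\beta_i|-1$ and any $m\equiv\alpha_i+1\pmod 2$. Then $S_m\times S_n$ does not contain
$(\alpha_i,\beta_i)$, because $\beta_i$ is too large. For reasons of parity, it contains none of the
other three pairs. Hence $B_{m,n}(t)\ne0$ and $n$ is active, a contradiction. So $|\beta_i|\le1$ for
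all $i$. The symmetry \eqref{eq:dual} exchanges $\alpha_i$ and $\beta_i$, so $|\alpha_i|\le1$ as
well. This is (B), and the claim is proved.

\medskip
Suppose that (B) fails. We apply the claim to $u$ and to $-u$, and obtain $u+\epsilon v_i\in\Lambda$
and $-u+\epsilon'v_j\in\Lambda$ for some indices and signs. If $i=j$, then $2u\in\Z+\Z t$ or
$0\in\Lambda+\Lambda$, and both are impossible. Hence (A) holds.

\medskip
Conversely, assume (A). The numbers $B_{m,n}(t)$ and $\sum_i\Delta_i$ do not change when the $v_i$
are permuted, or when two of them change sign. By \eqref{eq:ell}, these operations multiply $F$ by a
power of $1-z$. So we may assume that
\[
v_1=-u+(2a+1)+(2b+1)t,\qquad v_2=u+(2a'+1)+(2b'+1)t,
\]
with integers $a,a',b,b'\ge0$. Put $m=a+a'+1$ and $n=b+b'+1$. Then $u_2=m+nt$, and
$u+u_1=(a-a')+(b-b')t$ lies in $S_m+S_nt$. By Section \ref{sec:known}, $F$ is holonomic.

Finally, assume (B). All the $B_{m,n}(t)$ vanish, so $H=1$ in \eqref{eq:ell}. The classical
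identities
\[
\vartheta_3^2={}_2F_1(\tfrac12,\tfrac12;1;z),\qquad
\frac{d\log q}{dz}=\frac1{z(1-z)\vartheta_3^4}
\]
show that $F$ is differentially algebraic. Continuation around $z=1$ replaces $\tau$ by
$\tau/(2n\tau+1)$, $n\in\Z$. Up to constants and a common factor, the corresponding branches of $F$
are
\[
(2n\tau+1)^{6\delta-2\sum_i\Delta_i}\exp\Bigl(\frac{i\pi(\Delta-\delta)\tau}{2n\tau+1}\Bigr).
\]
Here $\Delta\ne\delta$. For $n\ge1$, the $n$th of these functions is the only one that is singular at
$\tau=-1/(2n)$. They are thus linearly independent, and $F$ is not holonomic.
\end{proof}

\subsection{Rational $t$: simple poles}\label{sec:simple}

We begin the proof of Theorem \ref{thm:rat}. Fix $a\ge0$ and take the places of Lemma
\ref{lem:places}. Put
\[
\omega=m+(2a+1)t,\qquad \pi=u-\omega,\qquad m_j=\omega-(2j+1)t=m+2(a-j)t .
\]
Thus $u-2jt=m_j+t+\pi$. In what follows, $j$ is fixed and $\nu$ is large.

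By Lemma \ref{lem:places}(ii), every nonzero element of $\frac1d\Z$ of absolute value at most $5m$
is a unit. Hence, for $N\le3m$, the set $I_N(u-2jt)$ consists of the pairs $(m',n')\in\cP_N$ that
satisfy
\begin{equation}\label{eq:lines}
m'+n't=m_j+t
\end{equation}
in $\Q$. For each of them, $u-2jt-m'-n't=\pi$. Lemma \ref{lem:red} applies in this range of $N$.

Let $\ell$ be the denominator of $2t$ if both parities are live, and the denominator of $t$ otherwise.
Then $m_j$ is a live integer if and only if $j\equiv a\pmod\ell$.

\begin{propo}\label{prop:simple}
If $\ell\ge2$, then $F$ is hypertranscendental.
\end{propo}

\begin{proof}
Here $|t|<1$. Choose $\kappa$ and $\kappa'$ with $1<\kappa<\kappa'<\min(2,1/|t|)$. Consider a
solution of \eqref{eq:lines} with $N'=m'n'>0$. We cannot have $n'=-1$, since $m'$ would then be
negative. If $|n'|\ge2$, then convexity in $|n'|\in[2,N']$ gives
\[
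m_j+t\le \frac{N'}{|n'|}+|t||n'|\le\max\Bigl(\frac{N'}2+2,\ |t|N'+1\Bigr),
\]
so $N'>\kappa'm$. Thus $I_N(u-2jt)\subset\{(m_j,1)\}$ for $N\le\kappa'm$.

We check the hypotheses of Lemma \ref{lem:polar} with $e=h=1$. If $m_j\notin\Z$, we let $A_{j,0}$ be
the part of $\varphi_j$ coming from $N\le\kappa'm$, and we take $A_{j,1}=0$ and $s_1(j)=0$. If
$m_j\in\Z$, we take
\begin{align*}
A_{j,0}&=z^{-j^2t}\sum_{N<m_j}F_N(u-2jt)z^N,\\
A_{j,1}&=z^{-(j+1)^2t}\sum_{m_j\le N\le\kappa'm}\pi F_N(u-2jt)z^{N-m_j}.
\end{align*}
The exponents match because $m_j-j^2t=\omega-(j+1)^2t$. As $t\notin\Z$, the denominator of
$\rho_{m_j,1}(t)$ is a unit. By Lemma \ref{lem:red} and \eqref{eq:empty}, the hypotheses hold with
$s_1(j)=\overline{\rho_{m_j,1}(t)}$.

We obtain a symmetry $D(1,r_a)$. By Lemma \ref{lem:places}(iii), $r_a(j)\ne0$ if and only if
$j\equiv a\pmod\ell$. Do this for $a=0,\dots,\ell-1$, and embed the $\ell$ limit fields in a common
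extension of $K$. The function $r=r_0+\dots+r_{\ell-1}$ does not vanish. The quotient $r_0/r$ is the
indicator function of $\ell\N$, which is not constant. Lemma \ref{lem:lie} applies to $D(1,r)$ and
$D(1,r_0)$.
\end{proof}

\subsection{Rational $t$: the central charges $1$, $25$, $-2$ and $28$}\label{sec:double}

The next proposition completes the proof of Theorem \ref{thm:rat}.

\begin{propo}\label{prop:double}
If $\ell=1$, then $F$ is hypertranscendental.
\end{propo}

\begin{proof}
Here $t\in\{\pm1,\pm\frac12\}$. We take $a=0$, so that all the $m_j=m-2jt$ are live integers. Call
$m'n'$ the level of a pair $(m',n')$. The equation $m'+n't=m+t$ has a set $X(m)$ of solutions of level
$m$ and a set $Y(m)$ of solutions of level $m+m_1$. All its other solutions of positive level have
level at least $3m-6$. The two sets are listed below, together with a function $\gamma$ that we will
need.
\[
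\begin{array}{c|c|c|c}
t&X(m)&Y(m)&\gamma(m)\\ \hline
1&(m,1),\ (1,m)&(m-1,2),\ (2,m-1)&(m-2)/(2m-2)\\
-1&(m,1),\ (-1,-m)&(m+1,2),\ (-2,-m-1)&(m+2)/(2m+2)\\
1/2&(m,1)&(1,2m-1)&m-1\\
-1/2&(m,1)&(-1,-2m-1)&-m-1
\end{array}
\]
Let $e\in\{1,2\}$ be the common cardinality of $X(m)$ and $Y(m)$. We compute over the residue field,
and omit bars on rational functions and on $t$.

\smallskip
\emph{The first pole.} The denominator of $\rho_{m,1}(T)$ vanishes to order $e-1$ at $T=t$. Its
numerator does not vanish there, since $m$ is live. So the function
\[
\rho_{m,1}(T)\prod_{(m',n')\in X(m)\setminus\{(m,1)\}}(1-n')(T-t)
\]
has a finite nonzero value $\alpha(m)$ at $T=t$. Fix $i\ge0$. By Lemma \ref{lem:red}(b) and
\eqref{eq:empty},
\begin{equation}\label{eq:first}
\overline{\pi^eF_{m+i}(u)}=\alpha(m)\,\overline{F_i(u-2t)} .
\end{equation}

\smallskip
\emph{The second pole.} For $N=m+m_1+i$, we have $I_N(u)=X(m)\cup Y(m)$. By Lemma \ref{lem:red}(b),
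the reduction of $\pi^{2e}F_N(u)$ is the value at $T=t$ of
\begin{equation}\label{eq:mid}
\alpha(m)\,(T-t)^e\,F_{m_1+i}(T,m-T)\prod_{(m',n')\in Y(m)}(1-n').
\end{equation}
Now apply Lemma \ref{lem:red}(a) and \eqref{eq:first} with $u-2t$ and $m_1$ in place of $u$ and $m$.
They show that the function
\[
F_{m_1+i}(T,U)\prod_{(m'',n'')\in X(m_1)}(U-m''-n''T)
\]
is regular at $(t,m-t)$, with value $\alpha(m_1)\overline{F_i(u-4t)}$. On the line $U=m-T$ we have
$U-m''-n''T=-(1+n'')(T-t)$. Substituting in \eqref{eq:mid}, we get
\begin{equation}\label{eq:second}
\overline{\pi^{2e}F_{m+m_1+i}(u)}=\gamma(m)\,\alpha(m)\,\alpha(m_1)\,\overline{F_i(u-4t)},
\end{equation}
where
\[
\gamma(m)=\frac{\prod_{(m',n')\in Y(m)}(n'-1)}{\prod_{(m'',n'')\in X(m_1)}(n''+1)} .
\]
This gives the last column of the table. Formulas \eqref{eq:first} and \eqref{eq:second} hold equally
with $u-2jt$, $m_j$, $m_{j+1}$ in place of $u$, $m$, $m_1$.

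\smallskip
\emph{Conclusion.} Split the series $F(u-2jt)$ according to the ranges
\[
N<m_j,\qquad m_j\le N<m_j+m_{j+1},\qquad m_j+m_{j+1}\le N\le11m/4 .
\]
By Lemma \ref{lem:red}(a), its coefficients in these ranges lie in $\cO$, $\pi^{-e}\cO$ and
$\pi^{-2e}\cO$ respectively. We also have $m_j+m_{j+1}-j^2t=2\omega-(j+2)^2t$. So Lemma
\ref{lem:polar} applies with $h=2$, $\kappa=5/2$ and
\[
s_1(j)=\alpha(m_j),\qquad s_2(j)=\gamma(m_j)\,\alpha(m_j)\,\alpha(m_{j+1}).
\]
It gives symmetries $D(1,s_1)$ and $D(2,g)$, and $s_1$ does not vanish. In the limit field,
$m_j=u-(2j+1)t$. Therefore
\[
\frac{g(j)}{s_1(j)s_1(j+1)}=\gamma\bigl(u-(2j+1)t\bigr)-\frac12 .
\]
In each row of the table, $\gamma$ is a rational function of degree one. So this quotient is not
constant in $j$, and Lemma \ref{lem:lie} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm:app}}

We use only places of residue characteristic zero. The proofs of Propositions \ref{prop:active},
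\ref{prop:simple} and \ref{prop:double} depend on the series only through Theorem \ref{thm:res}, the
relation \eqref{eq:int} with rational coefficients, and Lemma \ref{lem:places}(iii). The first two
hold for $F^{\rm irr}$ and $F^{\rm tor}$.

Let $t$ be rational, with $|t|\le1$. The numbers $B^{\rm irr}_{m,1}(t)$ are never zero. Neither are
the $B^{\rm tor}_{m,1}(t)$, provided that $u_1+t$ and $u_1-t$ are not odd integers. So Lemma
\ref{lem:places} holds if we declare every integer live, and both series are hypertranscendental.

Now let $t$ be irrational. For $F^{\rm irr}$ every integer is active, and Proposition
\ref{prop:active} gives (a). For $F^{\rm tor}$, take for $k$ the algebraic closure of $\Q(t,u_1)$. If
$F^{\rm tor}$ is differentially algebraic, then $n=1$ is not active. Hence $u_1=r\pm t$ for an odd
integer $r$. By \eqref{eq:dual}, we also have $u_1=\pm1+st$ for an odd integer $s$. So
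$u_1=\pm1\pm t$, which means that $\Delta_1\in\{0,1\}$. Conversely, for these two values
$F^{\rm tor}=\prod_{n\ge1}(1-z^n)^{-1}$; see \cite[\S3]{HJS} and \cite[\S3.1]{Ne}. Up to a power of
$z$, this is the inverse of Dedekind's eta function, which is differentially algebraic. \qed

\end{document}
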